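\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{divisor}{Divisors}
\newtheorem*{sing}{Singularities of pairs}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1.}}

\title[Termination for relatively trivial pairs]{Termination of the minimal model program for relatively trivial pairs}
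\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study arbitrary minimal model programs for a pair $(X,\Delta)$ whose log canonical divisor is the pullback of a divisor $D$ on a base. We prove that all of them terminate, in every dimension, if the pair is Kawamata log terminal, $D$ or $-D$ is big, and the generic fiber satisfies a weak form of the cone conjecture. We also treat a class of log canonical pairs. Finally we show that, given good minimal models, the cone conjecture implies termination for all pseudo-effective Kawamata log terminal pairs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The ground field is $\CC$, and all boundaries have rational coefficients.

Let $(X,\Delta)$ be a projective log canonical pair with $K_X+\Delta\sim_{\Q,Z}0$. Hashizume \cite[Theorem 1.2]{h1} proved that $(X,\Delta)$ has a good minimal model or a Mori fiber space, assuming the same for Kawamata log terminal (klt) pairs of dimension at most $\dim Z$. The recent preprints \cite{o1}, \cite{o2} and \cite{la} establish the existence of these models in all dimensions. What remains is to show that one reaches them however the extremal rays are chosen.

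\begin{conj}\label{conjterm}
Let $X\to Z$ be a contraction of normal projective varieties, and let $(X,\Delta)$ be a $\Q$-factorial log canonical pair with $K_X+\Delta\sim_{\Q,Z}0$. Then every $(K_X+\Delta)$-MMP terminates.
\end{conj}

If a pair has a good minimal model, then all its minimal models are good. So the conclusion of Conjecture \ref{conjterm} upgrades Hashizume's theorem from one MMP to every MMP.

Our hypothesis on the generic fiber is a weak form of the Morrison--Kawamata--Totaro cone conjecture, which we call the \emph{cone condition} (Definition \ref{defcone}). It holds for Mori dream spaces, for varieties of Picard number one and for abelian varieties, all of arbitrary dimension, as well as for surfaces. Here is the main result.

\begin{theo}\label{thmmain}
Let $\pi\colon X\to Z$ be a contraction of normal projective varieties, and let $Z\to S$ be a morphism to a projective variety. Let $(X,\Delta)$ be a $\Q$-factorial klt pair with $K_X+\Delta\sim_\Q\pi^*D$. Suppose that the generic fiber of $\pi$ satisfies the cone condition.
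\begin{enumerate}
\item If $D$ or $-D$ is big over $S$, then every $(K_X+\Delta)$-MMP over $S$ terminates.
\item If $D$ is big over $S$, then the pairs which occur in these MMPs form finitely many isomorphism classes, and the number of steps has a bound independent of the MMP.
\end{enumerate}
\end{theo}

Over a base of dimension at most two, the bigness can be dropped in all cases but one.

\begin{coro}\label{corsurface}
Let $\pi\colon(X,\Delta)\to Z$ and $D$ be as in Theorem \ref{thmmain}, with $\dim Z\le2$. If $Z$ is a rational surface, suppose that $D$ is pseudo-effective or $-D$ is big. Then every $(K_X+\Delta)$-MMP terminates with a good minimal model or a Mori fiber space. If $D$ is pseudo-effective, the number of steps is bounded.
\end{coro}

The method also applies to pairs which become relatively trivial only on a minimal model.

\begin{theo}\label{thmiitaka}
Let $(X,\Delta)$ be a projective $\Q$-factorial klt pair with a good minimal model $(X',\Delta')$. Suppose that the generic fiber of the contraction defined by $K_{X'}+\Delta'$ satisfies the cone condition. Then every $(K_X+\Delta)$-MMP terminates.
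\end{theo}

For instance, every MMP terminates on a smooth projective variety birational to a smooth hypersurface of degree $n+2$ in $\mathbb{P}^{n+1}$. In general we obtain the following implication.

\begin{coro}\label{corcone}
Fix $d_0\ge0$. Assume the cone conjecture (Conjecture \ref{conjcone}) in relative dimension at most $d_0$, and the existence of good minimal models for pseudo-effective klt pairs of dimension at most $d_0$. Let $(X,\Delta)$ be a projective $\Q$-factorial klt pair with $\kappa(X,K_X+\Delta)\ge\max\{0,\dim X-d_0\}$. Then every $(K_X+\Delta)$-MMP terminates with a good minimal model.
\end{coro}

Thus, granted \cite{o1} and \cite{o2}, the cone conjecture implies the termination of flips for all pseudo-effective projective klt pairs. For log canonical pairs we prove the following.

\begin{theo}\label{thmlc}
Let $\pi\colon X\to Z$ be a contraction of normal projective varieties, and let $Z\to S$ be a morphism to a projective variety. Let $(X,\Delta)$ be a $\Q$-factorial log canonical pair whose lc centers dominate $Z$, with $K_X+\Delta\sim_\Q\pi^*D$ and $D$ big over $S$. Suppose that the generic fiber is of Fano type, or that it is a Mori dream space and $(X,\Delta)$ is dlt. Then every $(K_X+\Delta)$-MMP over $S$ terminates.
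\end{theo}

These results fall short of Conjecture \ref{conjterm}, whose case $X=Z$ is the full termination conjecture. We cannot remove the hypotheses on the fiber, and we do not treat vertical lc centers.

Let us describe the closest earlier work. Han, Qi and Zhuang \cite{hqz} used local volumes to bound Cartier indices along any klt MMP for which $\Delta$ or $K_X+\Delta$ is big. Hashizume \cite{h2} then proved termination in that setting. Hu and Huang \cite{hh} extended this to log canonical pairs with an ample divisor in the boundary, and to klt pairs for which $-K_X+s(K_X+\Delta)$ is big for some $s\in\R$. For a relatively trivial klt pair, each of these hypotheses forces the generic fiber to be of Fano type. In Theorems \ref{thmmain} and \ref{thmiitaka} the boundary may be zero and the fibers may be Calabi--Yau manifolds of any dimension. The cone conjecture is known to control the \emph{minimal} models of a fibration; see \cite{lz} and \cite{ms}. Here it is made to control the intermediate models of an MMP, which are not crepant to each other and need not map to $Z$.

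The proof runs as follows. Let $X_i$ be models which occur in MMPs. Call a divisor bounded if the log canonical thresholds of its transforms on the $X_i$ stay away from zero. Bigness of $\pm D$ shows that vertical divisors are bounded. The cone condition moves a polarization of each $X_i$ into a fixed polyhedral cone of the generic fiber. The new step, Proposition \ref{propkey}, deduces that all divisors are bounded. Its difficulty is that the vertical part of the polarization can be arbitrarily large compared with its degree on the fibers. We cancel this part by a function from the base, constructed with multiplier ideals and Wronskians. The argument of \cite{hqz} then bounds the Cartier indices. Termination follows from an argument of Shokurov \cite{sh} and the lower semicontinuity of minimal log discrepancies, proved in the preprint of Landi \cite{landi}. Theorem \ref{thmmain} (2) uses a finiteness theorem of \cite{h2} instead of \cite{landi}.

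Section \ref{secpre} fixes the notation and discusses the cone condition. Section \ref{secmmp} contains two lemmas on the MMP, and Section \ref{secbounded} contains Proposition \ref{propkey}. Theorem \ref{thmmain} is proved in Section \ref{secmain}, and the remaining statements in Section \ref{secother}.

\section{Preliminaries}\label{secpre}

We follow the terminology of \cite{km} and \cite{bchm}. An MMP is a sequence of flips and divisorial contractions of arbitrarily chosen negative extremal rays.

\begin{divisor}
A \emph{model} of a function field $K$ is a normal projective variety whose function field is identified with $K$. A \emph{valuation} always means $v=\ord_E$ for a prime divisor $E$ on some model. For an $\R$-Cartier divisor $D$ on a model, $v(D)$ is the coefficient of $E$ in the pullback of $D$.

On a second model $Y$ we write $D_Y$ for the birational transform of $D$, in which contracted components are dropped. The \emph{trace} of $D$ is
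$$D^Y=\sum_{P\subset Y}\ord_P(D)\,P.$$
Taking traces respects $\Q$-linear equivalence. If $D$ is big and semi-ample, then $D^Y$ is big and \emph{movable}, that is, some multiple has no fixed component. If $D\equiv0$ and $Y$ is $\Q$-factorial, the negativity lemma gives $D^Y\equiv0$ and $v(D^Y)=v(D)$ for all $v$. A divisor is \emph{big over $S$} if it becomes big after adding the pullback of some ample divisor on $S$.
\end{divisor}

\begin{sing}
We write $A_{X,\Delta}(v)$ for the log discrepancy, and $A_X=A_{X,0}$. Let $(X,\Delta)\dashrightarrow(X',\Delta')$ be finitely many steps of an MMP over $S$. Then $A_{X',\Delta'}\ge A_{X,\Delta}$. If $\Theta\sim_{\Q,S}e(K_X+\Delta)$ with $e\in\Q$, then
\begin{equation}\label{eqmono}
v(\Theta_{X'})=v(\Theta)-e\bigl(A_{X',\Delta'}(v)-A_{X,\Delta}(v)\bigr).
\end{equation}
The letter $C$ denotes a positive constant which may change from line to line. It never depends on a valuation or on the index $i$ of a sequence of models.
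\end{sing}

\begin{lemm}\label{lemizumi}
Let $(X,\Delta)$ be a projective klt pair.
\begin{enumerate}
\item For an $\R$-Cartier divisor $D$ there is $C$ such that $|v(D)|\le CA_{X,\Delta}(v)$ and $v(D')\le CA_{X,\Delta}(v)$ for all $v$ and all effective $D'\sim_\R D$.
\item If $(X',\Delta')$ is a projective klt pair with the same function field, then $A_{X',\Delta'}\le CA_{X,\Delta}$.
\end{enumerate}
\end{lemm}

\begin{proof}
On a log resolution $Y$ we have $A_{X,\Delta}\ge\epsilon A_Y$ for some $\epsilon>0$. An effective divisor $G$ on $Y$ satisfies $v(G)\le A_Y(v)\max_y\operatorname{mult}_yG$, and its multiplicities are bounded by its degree. This gives (1). For (2), take $Y$ to dominate $X'$. Then $A_{X',\Delta'}(v)-A_Y(v)=v(G)$ for a fixed divisor $G$ on $Y$.
\end{proof}

We use the following three theorems.

\begin{theo}[{\cite[Corollary 1.4]{xz}, \cite{lx}}]\label{thmvol}
Let $x$ be a closed point of an $n$-dimensional $\Q$-factorial klt variety $X$. Suppose that $A_X(v)^n\vol(v)\ge\epsilon>0$ for all valuations $v$ centered at $x$. Then the Cartier index at $x$ of every Weil divisor is at most $n^n/\epsilon$.
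\end{theo}

Here $\vol(v)=\lim_{p\to\infty}n!\,p^{-n}\dim\bigl(\OO_{X,x}/\{f\mid v(f)\ge p\}\bigr)$. Divisorial valuations suffice to compute the local volume by \cite{lx}.

\begin{theo}[\cite{landi}]\label{thmlsc}
For a klt pair $(X,\Delta)$, the function $x\mapsto\mld_x(X,\Delta)$ on the closed points of $X$ is lower semicontinuous. In particular it is at most $\dim X$.
\end{theo}

\begin{theo}[{\cite[Theorem 1.3]{h2}}]\label{thmfinite}
Let $\mathfrak F$ be a set of small birational maps $X\dashrightarrow X'$ between projective $\Q$-factorial varieties, with $X$ fixed and ${\rm id}_X\in\mathfrak F$. Suppose that for every effective $\R$-divisor $G$ on $X$ there is $\alpha>0$ such that $(X',\alpha G'_{X'})$ is klt for all members of $\mathfrak F$ and all effective $G'\sim_\R G$. Then $\mathfrak F$ is finite up to isomorphisms compatible with the maps from $X$.
\end{theo}

In the rest of this section, $\pi\colon X\to Z$ is a contraction of normal projective varieties and $(X,\Delta)$ is a $\Q$-factorial klt pair with $K_X+\Delta\sim_\Q\pi^*D$. Let $(F,B)$ be the generic fiber, a pair over $k=\CC(Z)$. Let $\PsAut(F,B)$ be the group of birational self-maps of $F$ over $k$ which are isomorphisms in codimension one and preserve $B$.

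\begin{defi}\label{defcone}
The pair $(F,B)$ satisfies the \emph{cone condition} if there are finitely many small birational maps $F\dashrightarrow F_a$ to projective $\Q$-factorial $k$-varieties, and cones $\Pi_a\subset N^1(F_a)_\R$ each spanned by finitely many semi-ample divisors, with the following property. For every big and movable $\Q$-divisor $H$ on $F$, there are $g\in\PsAut(F,B)$ and $a$ such that the class of $(g^*H)_{F_a}$ lies in $\Pi_a$.
\end{defi}

\begin{rema}
The cone condition holds with $g={\rm id}$ if $\rho(F)=1$ or if $F$ is a Mori dream space \cite{hk}, for example a variety of Fano type. It holds for surfaces by \cite[Section 3]{ms} and for abelian varieties by \cite[Corollary 1.7]{ga}, since effective nef divisors are semi-ample in both cases.
\end{rema}

We only need the following part of the cone conjecture; see \cite{to}.

\begin{conj}\label{conjcone}
There is a cone in $N^1(X/Z)_\R$, spanned by finitely many effective divisors, whose translates under the pseudo-automorphisms of $(X,\Delta)$ over $Z$ cover the effective movable cone.
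\end{conj}

\begin{lemm}\label{lemconj}
Assume Conjecture \ref{conjcone} for $\pi$, and the existence of good minimal models for pseudo-effective klt pairs of dimension $\dim F$. Then $(F,B)$ satisfies the cone condition.
\end{lemm}

\begin{proof}
Let $D_1,\dots,D_r$ span the cone. We apply the Shokurov decomposition \cite[Section 2]{lz} to the pairs $(X,\Delta+\epsilon\sum t_jD_j)$, where $\epsilon$ is small and $t$ runs over the standard simplex. It divides the simplex into finitely many relatively open rational polytopes, on each of which the pairs have a common good minimal model $X_a$ over $Z$. The vertices of such a polytope give divisors on $X_a$ which are nef, hence semi-ample, over $Z$. If the polytope contains a big and movable class, then $X\dashrightarrow X_a$ contracts no divisor. Every big and movable class on $F$ is the restriction of a class which is big and movable over $Z$. So the generic fibers of these $X_a$ have the required property.
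\end{proof}

The next lemma replaces numerical equivalence by $\Q$-linear equivalence. It uses translations, as is customary in work on the relative cone conjecture.

\begin{lemm}\label{lemlinear}
Suppose that $(F,B)$ satisfies the cone condition. Then each $F_a$ carries finitely many effective semi-ample Cartier divisors $G_{aj}$ such that every big and movable $\Q$-divisor $H$ on $F$ satisfies
$$(g^*H)_{F_a}\sim_\Q\sum_jt_jG_{aj}$$
for some $g\in\PsAut(F,B)$, some $a$, and some $t_j\in\Q_{\ge0}$.
\end{lemm}

\begin{proof}
We may work on one $F_a$, which we call $F$. Assume $H\equiv\sum t_jG_j$, where the $G_j$ are fixed effective semi-ample Cartier divisors.

The group $\mathcal A=\operatorname{Aut}^0(F,B)$ is an abelian variety of the same dimension as $\Pic^0_F$ (\cite[Section 4]{a2}, \cite{xu}). The maps $\phi_j(\gamma)=\gamma^*G_j-G_j$ are homomorphisms $\mathcal A\to\Pic^0_F$. The divisor $\sum t_jG_j$ is nef and big, so its pullback to $\mathcal A$ by a general orbit map is ample. Hence a multiple of $\phi=\sum t_j\phi_j$ is an isogeny. We can therefore write $H\sim_\Q\sum t_jG_j+\phi(\gamma)$ with $\gamma\in\mathcal A(k)\otimes\Q$.

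By the Lang--N\'eron theorem, $\mathcal A(k)$ is generated by a divisible subgroup and finitely many elements $\gamma_1,\dots,\gamma_s$. So there is $\gamma_0\in\mathcal A(k)$ with $\gamma+\gamma_0=\sum r_l\gamma_l$ and $r_l\in[0,1]\cap\Q$. As $\mathcal A$ acts trivially on $\Pic^0_F$, we get
$$\gamma_0^*H\sim_\Q\sum_jt_j\Bigl(G_j+\sum_lr_l\phi_j(\gamma_l)\Bigr).$$
The class in parentheses is a convex combination of the finitely many divisors $(\sum_{l\in I}\gamma_l)^*G_j$, where $I\subset\{1,\dots,s\}$.
\end{proof}

The group $\PsAut(F,B)$ acts on $\CC(X)$ fixing $k$, so it acts on valuations.

\begin{lemm}\label{lemcrepant}
The function $A_{X,\Delta}$ is invariant under $\PsAut(F,B)$.
\end{lemm}

\begin{proof}
Choose a rational $m$-canonical form $\omega$ with $\dv(\omega)+m\Delta=m\pi^*D$. Then
$$A_{X,\Delta}(\ord_E)=1+\tfrac1m\ord_E(\omega)-\ord_E(\pi^*D),$$
and the last term is invariant. For $g\in\PsAut(F,B)$, the function $\chi=g^*\omega/\omega$ has no zeros or poles on $F$. Thus $\chi\in k^*$.

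On a general closed fiber $X_z$, the form $\omega$ induces a measure $|\omega_z|^{2/m}$. Its mass is finite because the fiber is klt. Since $g$ induces a birational self-map of $X_z$, we get $|\chi(z)|=1$. So $\chi$ is constant, and the lemma follows.
\end{proof}

\section{Minimal model program}\label{secmmp}

The first lemma is the argument of Shokurov \cite{sh}. We include the proof because we need it for a single sequence of pairs.

\begin{lemm}\label{lemsh}
Let $(X_i,\Delta_i)$, $i\ge0$, be projective klt pairs with small birational morphisms $X_i\to V_i\leftarrow X_{i+1}$ to normal varieties. Suppose that $\Delta_{i+1}$ is the transform of $\Delta_i$, and that $-(K_{X_i}+\Delta_i)$ and $K_{X_{i+1}}+\Delta_{i+1}$ are ample over $V_i$. If all log discrepancies of all these pairs lie in $\frac1N\mathbb Z$, then $X_i\dashrightarrow X_{i+1}$ is an isomorphism for $i\gg0$.
\end{lemm}

\begin{proof}
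Otherwise we may assume that none of the maps is an isomorphism. Let $B_i\subset X_i$ and $B_i^+\subset X_{i+1}$ be the preimages of the locus in $V_i$ over which one of the two morphisms is not an isomorphism. The log discrepancy of a valuation centered in $B_i$ increases strictly \cite[Lemma 3.38]{km}. For a point $\xi$ and a general closed point $x$ of its closure, we have $\mld_x=\mld_\xi+\dim\xi$ by \cite{a1}.

Let $a_i$ be the minimum of $\mld_\xi(X_i,\Delta_i)$ over all points $\xi\in B_i$. By Theorem \ref{thmlsc}, the $a_i$ take finitely many values. After discarding finitely many indices, there are $a$ and $d$ such that $a_i\ge a$ for all $i$, and infinitely many $B_i$ contain a $d$-dimensional point $\xi_i$ with minimal log discrepancy $a$.

By Theorem \ref{thmlsc}, the closed points with $\mld_x(X_i,\Delta_i)\le a+d$ form a closed subset $\Sigma_i$. It contains the closure of $\xi_i$. Every point of $B_i^+$ has minimal log discrepancy greater than $a$, so $\Sigma_{i+1}\cap B_i^+$ contains no subvariety of dimension $d$. Moreover $\Sigma_i\setminus B_i\simeq\Sigma_{i+1}\setminus B_i^+$.

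Let $h(\Sigma)$ be the dimension of the span of the algebraic cycles in the Borel--Moore homology group $H_{2d}(\Sigma,\Q)$. The localization sequence gives
$$h(\Sigma_i)\ge h(\Sigma_i\setminus B_i)=h(\Sigma_{i+1}\setminus B_i^+)=h(\Sigma_{i+1}).$$
The closure of $\xi_i$ has nonzero class because $\Sigma_i$ is projective. Hence the inequality is strict infinitely often, which is impossible.
\end{proof}

\begin{lemm}\label{lemnoreturn}
Let $(X,\Delta)\dashrightarrow(X',\Delta')$ be a nonempty finite sequence of steps of an MMP for a projective klt pair. Then the two pairs are not isomorphic.
\end{lemm}

\begin{proof}
Take a common log resolution with simple normal crossing divisor $\sum D_j$ and open strata $D_J^\circ$. Batyrev's stringy function \cite{ba}
$$\sum_JE(D_J^\circ;t,t)\prod_{j\in J}\frac{t^2-1}{t^{2a_j}-1},\qquad a_j=A_{X,\Delta}(\ord_{D_j}),$$
where $E$ is the Hodge--Deligne polynomial, depends only on the isomorphism class of the pair. For $t\gg0$, every nonempty stratum has $E(D_J^\circ;t,t)>0$. On passing to $(X',\Delta')$, no $a_j$ decreases and some $a_j$ increases. So the function becomes strictly smaller.
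\end{proof}

\section{Boundedness of divisors}\label{secbounded}

In this section $Y$ is a smooth projective variety of dimension $n$ with function field $K$. Fix an effective very ample divisor $M_0$ and a canonical divisor $K_Y$, and put $M=K_Y+(n+1)M_0$.

The following is a form of the approximation by multiplier ideals due to Demailly and Siu.

\begin{lemm}\label{lemapprox}
Let $H$ be a semi-ample $\Q$-divisor on a model $X$ of $K$, and let $v$ be a valuation. Then there is $\sigma\in K^*$ such that
\begin{align*}
v(\sigma)+v(H)+v(M)&\le0,\\
w(\sigma)+w(H)+w(M)&>-A_Y(w)\quad\text{for all valuations }w.
\end{align*}
In particular $\dv_Y(\sigma)+\lceil H^Y\rceil+M\ge0$.
\end{lemm}

\begin{proof}
Choose $m$ such that $mH$ is Cartier and free, and put $G=\lceil H^Y\rceil$. The space $H^0(X,mH)\subset K$ defines a linear series in $|mG|$. Its base ideal $\mathfrak a$ satisfies $w(\mathfrak a)=m(w(G)-w(H))$ for all $w$.

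Let $\mathcal J=\mathcal J(\mathfrak a^{1/m})$. Subadditivity \cite[Theorem 9.5.20]{laz} gives $\mathfrak a\subset\mathcal J(\mathfrak a)\subset\mathcal J^m$. Together with the definition of $\mathcal J$, this yields
$$w(G)-w(H)-A_Y(w)<w(\mathcal J)\le w(G)-w(H).$$
By Nadel vanishing and Castelnuovo--Mumford regularity, $\OO_Y(M+G)\otimes\mathcal J$ is globally generated. Take a section $\sigma$ with $v(\sigma)+v(M+G)=v(\mathcal J)$.
\end{proof}

\begin{lemm}\label{lemwronski}
Let $\CC\subset L\subset K$ be a subfield which is algebraically closed in $K$, and let $\sigma_1,\dots,\sigma_s\in K$ be linearly independent over $L$. Then there are a constant $C$ and a finite set $\mathcal P$ of prime divisors on $Y$ such that every nonzero $\sigma=\sum f_l\sigma_l$ with $f_l\in L$ satisfies the following.
\begin{enumerate}
\item $|w(\sigma)-\min_lw(f_l)|\le CA_Y(w)$ for all valuations $w$.
\item $\min_l\ord_P(f_l)\ge\ord_P(\sigma)$ for every prime divisor $P\notin\mathcal P$ on $Y$ such that $\ord_P$ is nontrivial on $L$.
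\end{enumerate}
\end{lemm}

\begin{proof}
The inequality $w(\sigma)\ge\min_lw(f_l)-CA_Y(w)$ follows from Lemma \ref{lemizumi}.

Let $\partial_1,\dots,\partial_d$ be the $L$-linear derivations of $K$ dual to a transcendence basis over $L$. Their common kernel is $L$. We claim that the vectors $(\partial^\alpha\sigma_1,\dots,\partial^\alpha\sigma_s)$, where $\alpha$ runs over the multi-indices, span $K^s$. Their annihilator is stable under the derivations. If it were nonzero, take a nonzero element with the fewest nonzero entries, one of which equals $1$. Its derivatives vanish, so its entries lie in $L$. This contradicts the independence of the $\sigma_l$.

Hence there are finitely many $g_{l\alpha}\in K$, independent of $\sigma$, such that
\begin{equation}\label{eqwr}
f_l=\sum_\alpha g_{l\alpha}\,\partial^\alpha\sigma.
\end{equation}

Let $w=\ord_E$. By Cramer's rule, a vector field which is regular at the center of $w$ on $Y$ has a pole of order at most $A_Y(w)-1$ along $E$. So it lowers the order of any function by at most $A_Y(w)$. Applying Lemma \ref{lemizumi} to the polar divisor of $\partial_j$, we get $w(\partial_jh)\ge w(h)-CA_Y(w)$ for all $h\in K^*$. Now \eqref{eqwr} gives (1).

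Let $\mathcal P$ consist of the poles of the $\partial_j$ and of the $g_{l\alpha}$. Let $P$ be as in (2), with local equation $y$. Some element of $L$ has the form $uy^e$ with $u$ a unit and $e\ne0$. It is killed by $\partial_j$, so $\partial_jy/y=-\partial_ju/(eu)$ is regular along $P$. Thus $\partial_j$ does not lower $\ord_P$, and \eqref{eqwr} gives (2).
\end{proof}

Now let $Y\to Z$ be a contraction onto a normal projective variety, with generic fiber $Y_\eta$. Let $X_i$, $i\ge1$, be $\Q$-factorial klt models of $K$. Put $A_i=A_{X_i}$, and let $E_i$ be the sum of the prime divisors on $X_i$ which are exceptional over $Y$.

\begin{defi}
An effective divisor $P$ on $Y$ is \emph{bounded} if there is $C$ such that $v(P_{X_i})\le CA_i(v)$ for all $i$ and $v$.
\end{defi}

An effective divisor is bounded if and only if its components are. Boundedness is preserved on passing to a subsequence.

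\begin{prop}\label{propkey}
Assume the following.
\begin{enumerate}
\item[(i)] $A_Y(v)\le CA_i(v)$ and $v(E_i)\le CA_i(v)$ for all $i$ and $v$.
\item[(ii)] Every prime divisor on $Y$ which is vertical over $Z$ is bounded.
\item[(iii)] There are big and semi-ample $\Q$-divisors $H_i$ on $X_i$ with
$$H_i^Y=\sum_{j=1}^rt_{ij}G_j+V_i-N_i,\qquad t_{ij}\in\Q_{\ge0}.$$
Here the $G_j$ are fixed effective integral divisors which have no vertical components and are semi-ample on $Y_\eta$. The divisor $V_i$ is vertical, $N_i$ is effective, and both are supported on a fixed bounded divisor.
\end{enumerate}
Then, after passing to a subsequence, every prime divisor on $Y$ is bounded, and the Cartier indices of all Weil divisors on all $X_i$ have a common bound.
\end{prop}

\begin{proof}
Let $J$ be the set of indices $j$ for which $G_j$ is bounded. After passing to a subsequence, we may assume that no further subsequence enlarges $J$. The divisor $G_J=\sum_{j\in J}G_j$ defines a contraction $Y_\eta\to T$ over $\CC(Z)$. Let $L\subset K$ be the function field of $T$ and let $\Phi$ be the generic fiber. The field $L$ is algebraically closed in $K$.

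Call a prime divisor $P$ on $Y$ \emph{$L$-vertical} if $\ord_P$ is nontrivial on $L$. The other prime divisors correspond to those of $\Phi$. All components of $G_J$ and of $V_i$ are $L$-vertical.

\step{1} We show that every $L$-vertical prime divisor is bounded.

Let $f\in K^*$. For a component $E$ of $E_i$, Lemma \ref{lemizumi} and (i) give $|\ord_E(f)|\le CA_i(\ord_E)=C$. Hence
$$\bigl|v\bigl((\dv_Yf)_{X_i}\bigr)\bigr|\le|v(f)|+Cv(E_i)\le CA_i(v).$$
So if the polar divisor of $f$ is bounded, its divisor of zeros is bounded too.

The elements of $L$ with bounded polar divisor form a ring. By (ii), this ring contains $\CC(Z)$ and the spaces $H^0(Y_\eta,mG_J)$. Its field of fractions is therefore $L$. Every $L$-vertical prime divisor is thus a zero or a pole of an element of this ring, and so it is bounded.

\step{2} We show that $L=K$. By Step 1, every prime divisor is then bounded.

Suppose that $\dim\Phi>0$. Since $H_i^Y|_\Phi$ is big, we have $t_{ij}>0$ for some $j\notin J$. After rescaling $H_i$ and passing to a subsequence, there is $j_0\notin J$ such that
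$$t_{ij_0}=1\qquad\text{and}\qquad t_{ij}\le1\quad\text{for all }j\notin J.$$
No bound is available for the other $t_{ij}$ or for $V_i$. Choose an $L$-basis $\sigma_1,\dots,\sigma_s$ of
$$\mathcal V=H^0\Bigl(\Phi,\bigl(M+\textstyle\sum_jG_j\bigr)|_\Phi\Bigr)\subset K,$$
and let $\mathcal P$ be the set given by Lemma \ref{lemwronski}. By Step 1 there is a bounded reduced divisor $\Sigma$ on $Y$ which contains the supports of all $V_i$ and $N_i$, the $L$-vertical members of $\mathcal P$, and the $L$-vertical components of $M$ and of the $G_j$. Let $G'$ be the part of $G_{j_0}$ whose components are not in $\Sigma$.

Fix $i$ and $v$, and take $\sigma$ from Lemma \ref{lemapprox} for $H_i$ and $v$. Our normalization gives $\lceil H_i^Y\rceil|_\Phi\le\sum_jG_j|_\Phi$, so $\sigma\in\mathcal V$. Write $\sigma=\sum f_l\sigma_l$, and let $f\in L^*$ be a coefficient for which $v(f_l)$ is minimal. Lemmas \ref{lemizumi}, \ref{lemapprox} and \ref{lemwronski}, together with (i), give
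\begin{align}
v(f)+v(H_i)&\le CA_i(v),\label{equp}\\
w(f)+w(H_i)&\ge-CA_i(w)\quad\text{for all }w.\label{eqlow}
\end{align}
The constant is independent of $i$ and $v$ because $\mathcal V$ is. We claim that
\begin{equation}\label{eqeff}
\dv_{X_i}(f)+H_i+C(E_i+\Sigma_{X_i})\ge G'_{X_i}.
\end{equation}
Along a component of $E_i+\Sigma_{X_i}$ this follows from \eqref{eqlow}, since $A_i=1$ on the prime divisors of $X_i$. Any other prime divisor on $X_i$ is the transform of a prime divisor $P\not\subset\Sigma$ on $Y$. If $P$ is $L$-vertical, then it does not occur in $H_i^Y$, $M$ or $G'$, and Lemma \ref{lemwronski} (2) gives $\ord_P(f)\ge\ord_P(\sigma)\ge0$. If $P$ is not $L$-vertical, then $\ord_P(f)=0$ and
$$\ord_P(H_i)=\sum_jt_{ij}\ord_P(G_j)\ge\ord_P(G').$$
This proves \eqref{eqeff}.

Apply $v$ to \eqref{eqeff}. By \eqref{equp}, (i) and the boundedness of $\Sigma$, we get $v(G'_{X_i})\le CA_i(v)$. So $G'$ is bounded, and hence so is $G_{j_0}$. This contradicts the maximality of $J$.

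\step{3} We bound the Cartier indices, following \cite{hqz}.

Put $M_i=M_0^{X_i}$. Then $M_i\le(M_0)_{X_i}+CE_i$, so $v(M_i)\le CA_i(v)$ by Step 2. We have $H^0(Y,mM_0)\subset H^0(X_i,mM_i)$. By Lemma \ref{lemizumi} and (i), every nonzero $h\in H^0(Y,mM_0)$ satisfies
$$v(h)+mv(M_i)\le mCA_i(v).$$
Let $v$ be centered at a closed point $x\in X_i$, and let $mM_i$ be Cartier. A local trivialization of $mM_i$ then embeds $H^0(Y,mM_0)$ into the quotient of $\OO_{X_i,x}$ by the ideal $\{h\mid v(h)>mCA_i(v)\}$. Letting $m\to\infty$, we get
$$C^nA_i(v)^n\vol(v)\ge M_0^n\ge1.$$
Theorem \ref{thmvol} completes the proof.
\end{proof}

\section{Proof of the main result}\label{secmain}

Theorem \ref{thmmain} (1) is the case $(W,\Gamma)=(X,\Delta)$ of the next proposition.

\begin{prop}\label{propmain}
Let $(X,\Delta)\to Z\to S$ and $D$ be as in Theorem \ref{thmmain}. Let $(W,\Gamma)$ be a $\Q$-factorial klt pair which is projective over $S$. Assume one of the following.
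\begin{enumerate}
\item[(a)] $D$ is big over $S$, and there is a birational contraction $W\dashrightarrow X$ over $S$ with $\Gamma_X=\Delta$ such that
$$c_E:=A_{X,\Delta}(\ord_E)-A_{W,\Gamma}(\ord_E)>0$$
for every contracted prime divisor $E$.
\item[(b)] $-D$ is big over $S$ and $(W,\Gamma)=(X,\Delta)$.
\end{enumerate}
Then the Cartier indices of Weil divisors are bounded uniformly on all varieties which occur in $(K_W+\Gamma)$-MMPs over $S$, and every such MMP terminates.
\end{prop}

\begin{proof}
An MMP contains only finitely many divisorial contractions. So the second assertion follows from the first and Lemma \ref{lemsh}. Let $(X_i,\Delta_i)$ be any sequence of pairs, each obtained from $(W,\Gamma)$ by finitely many steps over $S$. It suffices to bound the indices on a subsequence, and for this we verify the hypotheses of Proposition \ref{propkey}. Put $A_i=A_{X_i}$.

\step{1} We first collect the bounds which come from the MMP. By Lemma \ref{lemizumi},
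\begin{equation}\label{eqA}
A_{X,\Delta}\le CA_{W,\Gamma}\le CA_{X_i,\Delta_i}\le CA_i.
\end{equation}
Put $e=1$ in case (a) and $e=-1$ in case (b). There are effective $\Q$-divisors $R\sim_{\Q,S}eD$ on $Z$, and we can choose one whose support contains any given proper closed subset. For such an $R$, the divisor
$$\Theta=(\pi^*R)^W+\sum_Ec_EE$$
is effective and satisfies $\Theta\sim_{\Q,S}e(K_W+\Gamma)$. For either sign, \eqref{eqmono} and Lemma \ref{lemizumi} give $v(\Theta_{X_i})\le CA_i(v)$. Let $E_i'$ be the transform on $X_i$ of the reduced divisor contracted by $W\dashrightarrow X$. It follows that
\begin{equation}\label{eqR}
v(E_i')\le CA_i(v)\qquad\text{and}\qquad v\bigl((\pi^*R)^{X_i}\bigr)\le CA_i(v),
\end{equation}
where $C$ depends on $R$.

\step{2} Next we move the polarizations into a fixed cone. Choose an ample divisor $H_i$ on $X_i$. Its trace on the generic fiber $F$ of $\pi$ is big and movable. We apply Lemma \ref{lemlinear}, and compose the identification of $\CC(X_i)$ and $\CC(X)$ with the resulting element of $\PsAut(F,B)$.

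After passing to a subsequence, there is a fixed small modification $F'$ of $F$, with fixed effective semi-ample Cartier divisors $G_j'$, such that the trace of $H_i$ on $F'$ is $\Q$-linearly equivalent to $\sum t_{ij}G'_j$ with $t_{ij}\ge0$. Changing $H_i$ in its $\Q$-linear equivalence class, we may assume equality.

The functions $A_{X,\Delta}(v)$ and $v(\pi^*R)$ are invariant under $\PsAut(F,B)$, by Lemma \ref{lemcrepant}. Hence the inequalities $A_{X,\Delta}\le CA_i$ and \eqref{eqR} remain valid for the new identifications, with the same constants. A prime divisor on $X_i$ which is not in $E'_i$ is now a translate of a prime divisor on $X$. So it has $A_{X,\Delta}\le1$, and if it is horizontal then it is a divisor on $X$.

\step{3} Finally we choose $Y$. Since $(X,\Delta)$ is klt, only finitely many exceptional divisors over $X$ have log discrepancy at most one \cite[Proposition 2.36]{km}. Let $Y\to X$ be a resolution which extracts all of them and for which $Y_\eta\dashrightarrow F'$ is a morphism.

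Then $E_i\le E_i'$ and $A_Y\le CA_{X,\Delta}$, so (i) holds. Given a vertical prime divisor $P$ on $Y$, choose $R$ with $\ord_P(\pi^*R)>0$. Then \eqref{eqR} shows that $P$ is bounded, so (ii) holds.

Let $G_j$ be the closure in $Y$ of the pullback of $G_j'$. By the negativity lemma,
$$H_i^Y=\sum_jt_{ij}G_j+V_i-N_i,$$
where $V_i$ is vertical, and $N_i\ge0$ is supported on the horizontal divisors which are exceptional over $X$. The transform on $X_i$ of such a divisor is zero or a component of $E_i'$. So these finitely many divisors are bounded.

Fix finitely many vertical prime divisors whose classes span those of all vertical divisors in $N^1(Y)_\Q$. Choose $V_i'\equiv V_i$ supported on them. Replacing $H_i$ by the ample divisor $H_i+(V_i'-V_i)^{X_i}$ replaces $V_i$ by $V_i'$. Now (iii) holds, and Proposition \ref{propkey} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain} (2)]
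By Lemma \ref{lemnoreturn}, it is enough to prove that there are finitely many isomorphism classes. Suppose that $(X_i,\Delta_i)$, $i\ge1$, are pairwise non-isomorphic pairs which occur in MMPs over $S$. Carry out the preceding proof with $W=X$, and keep its notation. On a subsequence, every prime divisor on $Y$ is bounded. Since $E_i'=0$, every prime divisor on $X_i$ is a divisor on $Y$.

We claim that all prime divisors on $Y$ outside a fixed finite set are divisors on every $X_i$. An MMP contracts only components of $\pi^*R$, and $\PsAut(F,B)$ permutes the horizontal prime divisors of $X$. So these occur on every $X_i$. All but finitely many vertical prime divisors $P$ on $X$ have the following property: the image $\pi(P)$ is not contained in $\Supp R$, and $P$ is the only prime divisor on $Y$ with this image. Any translate of such a $P$ has the same image and has log discrepancy at most one, so it equals $P$. This proves the claim.

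We may therefore assume that the maps $X_1\dashrightarrow X_i$ are small. Let $G$ and $G'\sim_\R G$ be effective divisors on $X_1$. Then
$$v(G'_{X_i})=v(G_{X_i})+v(G')-v(G)\le CA_i(v)+CA_1(v)\le CA_i(v),$$
where $C$ is independent of $G'$ by Lemma \ref{lemizumi}. By Theorem \ref{thmfinite}, the map $X_i\dashrightarrow X_j$ is an isomorphism for some $i\ne j$. By Lemma \ref{lemcrepant}, the coefficient of a prime divisor $P$ in either boundary is $1-A_{X,\Delta}(\ord_P)$. So the two pairs are isomorphic, a contradiction.
\end{proof}

\section{Proof of other results}\label{secother}

\begin{proof}[Proof of Corollary \ref{corsurface}]
By \cite[Theorem 1.2]{h1}, every minimal model of $(X,\Delta)$ is good. So only termination and the bound need proof. If $\dim Z\le1$, then $D$ is nef or $-D$ is ample, and there is nothing to prove beyond Theorem \ref{thmmain}. Let $\dim Z=2$. By \cite{a2}, we have $D\sim_\Q K_Z+\Psi$ for a klt pair $(Z,\Psi)$.

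Suppose that $D$ is pseudo-effective, and let $\mu\colon Z\to S$ be the minimal model of $(Z,\Psi)$. Then $D\sim_\Q\mu^*D_S+N$, where $D_S$ is nef and $N$ is effective and $\mu$-exceptional. Let $(X',\Delta')$ be obtained from $(X,\Delta)$ by steps over $S$. Every $(K_{X'}+\Delta')$-negative curve lies in the transform of $\pi^*N$, which maps to a finite subset of $S$. So the next step is over $S$ as well. Thus every MMP is over $S$. As $\mu$ is birational, $D$ is big over $S$, and Theorem \ref{thmmain} (2) applies.

Suppose that $D$ is not pseudo-effective. If $-D$ is big, we apply Theorem \ref{thmmain} with $S$ a point. Otherwise $Z$ is not rational. The MMP for $(Z,\Psi)$ then gives a morphism $Z\to S$ to a curve of positive genus such that $-D$ is big over $S$. Negative extremal rays are spanned by rational curves, so every $(K_X+\Delta)$-MMP is over $S$. Theorem \ref{thmmain} (1) applies.
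\end{proof}

\begin{proof}[Proof of Theorem \ref{thmiitaka}]
Let $X'\to Z$ be the contraction defined by $K_{X'}+\Delta'$. This divisor is $\Q$-linearly equivalent to the pullback of an ample divisor on $Z$. By the definition of a minimal model, the map $X\dashrightarrow X'$ satisfies condition (a) of Proposition \ref{propmain}, with $S$ a point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corcone}]
The general fiber of the Iitaka fibration has dimension at most $d_0$. So $(X,\Delta)$ has a good minimal model by \cite[Theorem 1.3]{h1}. Now apply Lemma \ref{lemconj} and Theorem \ref{thmiitaka}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlc}]
Let $(F,B)$ be the generic fiber. Suppose that there is an infinite MMP $(X_i,\Delta_i)$ over $S$.

\step{1} We reduce to the dlt case. An infinite MMP lifts to an infinite MMP on a $\Q$-factorial dlt blow-up \cite[Lemma 2.2]{hh}. If $F$ is of Fano type, choose a big klt boundary $B'$ with $K_F+B'\sim_\Q0$. For small $\epsilon>0$, the crepant pullback of $(1-\epsilon)B+\epsilon B'$ to the generic fiber of the blow-up is a big klt boundary. So that fiber is again of Fano type, and it is a Mori dream space by \cite{bchm}. We may thus assume that $(X,\Delta)$ is dlt and $F$ is a Mori dream space.

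\step{2} We choose polarizations. Take an effective divisor $R\sim_{\Q,S}D$ and put $U=Z\setminus\Supp R$. All steps are isomorphisms on $\pi^{-1}(U)$, which meets every lc center. An ample divisor $H_i$ on $X_i$ therefore restricts to an ample divisor on $F$.

The nef cone of $F$ is spanned by finitely many semi-ample divisors, and numerical and $\Q$-linear equivalence agree on $F$. As in the proof of Proposition \ref{propmain}, we may arrange that
\begin{equation}\label{eqH}
H_i^X=\sum_jt_{ij}G_j+V_i,\qquad t_{ij}\ge0.
\end{equation}
Here the $G_j$ are fixed effective Cartier divisors which are semi-ample on $F$ and contain no lc center, and the $V_i$ are supported on a fixed vertical divisor.

\step{3} We set up special termination. Let $T$ be an lc center or $X$ itself. Let $T_i$ be its transform on $X_i$, and write $(K_{X_i}+\Delta_i)|_{T_i}=K_{T_i}+\Delta_{T_i}$. We show by induction on $\dim T$ that the flipping loci are disjoint from $T_i$ for $i\gg0$. For $T=X$ this is the desired contradiction.

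By induction, for $i\ge i_0$ the steps are flips which avoid all lc centers properly contained in $T_i$. By the proof of special termination \cite{fu}, after increasing $i_0$ the maps $T_i\dashrightarrow T_{i+1}$ form small diagrams as in Lemma \ref{lemsh} for the dlt boundaries $\Delta_{T_i}$. Moreover, it suffices to show that they are eventually isomorphisms.

The divisor $\lfloor\Delta_{T_i}\rfloor$ is $\Q$-Cartier, since it is cut out by the components of $\lfloor\Delta_i\rfloor$ which do not contain $T_i$. It is disjoint from the exceptional loci. Put $\Gamma_i=\Delta_{T_i}-\lfloor\Delta_{T_i}\rfloor$. Then the klt pairs $(T_i,\Gamma_i)$ form a sequence of diagrams as in Lemma \ref{lemsh}. Let $T_i'\to T_i$ be small $\Q$-factorializations. It remains to bound the Cartier indices of Weil divisors on the $T_i'$.

\step{4} We apply Proposition \ref{propkey} to an arbitrary subsequence of the $T_i'$. Let $Y$ be a smooth model dominating $T$ and $T_{i_0}$, fibered over the Stein factorization of $Y\to Z$. Then $E_i=0$ and
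$$A_Y\le CA_{T_{i_0},\Gamma_{i_0}}\le CA_{T_i,\Gamma_i}\le CA_{T_i'},$$
so (i) holds.

Let $P$ be a vertical prime divisor on $Y$. Choose $R'\sim_{\Q,S}D$ with $R'\ge R''$, where $R''$ is an effective ample $\Q$-divisor containing the image of $P$. On a common resolution of $X$ and $X_i$, the pullbacks satisfy
$$\pi^*R''\le(\pi^*R')_{X_i}\le\pi^*R',$$
by the negativity lemma and \eqref{eqmono}. None of these divisors contains $T$, so we may restrict them to its transform. The first inequality shows that $P_{T_i'}$ is at most a fixed multiple of the pullback of $(\pi^*R')_{X_i}$ to $T_i'$. The second then gives
$$v(P_{T_i'})\le Cv(\pi^*R'|_T)\le CA_Y(v)\le CA_{T_i'}(v).$$
So (ii) holds.

The pullback of $H_i$ to $T_i'$ is big and semi-ample. Over $U$, its trace on $Y$ is the pullback of \eqref{eqH}, and only finitely many prime divisors on $Y$ lie over $Z\setminus U$. So (iii) holds with $N_i=0$. Hence every subsequence has a further subsequence with bounded indices. The indices are therefore bounded, and Lemma \ref{lemsh} completes the induction.
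\end{proof}

\end{document}
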